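\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{oss}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bj}{\boldsymbol{j}}

\title{Anonymous, non-manipulable, binary social choice,\\ one voter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basile, Rao and Bhaskara Rao proved that, when voters may be indifferent, every onto, anonymous, non-manipulable choice between two alternatives is given by a unique up and down sequence of majority quotas. We obtain existence and uniqueness together from one short induction on the number of voters. The same induction counts these rules and shows that the sequence is the shortest possible.
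\end{abstract}

\section{Introduction}

By the Gibbard--Satterthwaite Theorem (\cite{G}, \cite{S}), a society of two or more voters with unrestricted preferences cannot have a rule that is both anonymous and non-manipulable, unless the rule has at most two possible outcomes. With two alternatives $a$ and $b$ and strict preferences, the rules with both properties are the {\bf quota majority methods}: fix a number $q$, and choose $a$ exactly when $a$ has at least $q$ supporters (\cite[p.~63]{M}).

Once indifference is allowed, there are many more rules. Lahiri and Pramanik \cite{LP} described them by means of a default alternative and thresholds depending on the number of indifferent voters. Basile, Rao and Bhaskara Rao \cite{BRR} showed that each rule consists in trying several quotas in turn until one of them is conclusive. Their main result, \cite[Theorem 2.7]{BRR}, says that the quotas can be chosen, in exactly one way, so that they move outwards on alternating sides of the first one. In \cite{BRR2} the same authors gave a shorter, geometric analysis of the rules, with formulas that convert its parameters into quotas.

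\bigskip
This note gives a simpler proof of \cite[Theorem 2.7]{BRR}. Suppose that a rule chooses $a$ when everybody is indifferent. Then it chooses $a$ whenever nobody prefers $b$. In every other profile we may assume, by anonymity, that the last voter prefers $b$. So the rule is determined by a rule for the first $n-1$ voters. The point is that {\it the two rules have the same quotas}, except that the final $0$ may be dropped. Existence and uniqueness therefore pass together from $n-1$ voters to $n$. No earlier result is used.

\bigskip
Section \ref{results} contains the definitions and statements, and Section \ref{proofs} the proofs. Section \ref{comparison} compares the argument with the earlier ones and records what it owes to them.

\section{Results}\label{results}

The society is $V=\{1,\dots,n\}$. It is convenient to allow $n=0$. In a profile $P=(P_v)_{v\in V}$ each voter declares $a$, $b$, or indifference. The sets of voters declaring $a$ and $b$ are denoted by $D(a,P)$ and $D(b,P)$. A social choice function (scf) $\phi$ assigns to each profile one of $a$ and $b$. Its {\bf default} is its value when all voters are indifferent.

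\begin{defin}
A scf is {\bf anonymous} if permuting the voters never changes its value. It is {\bf non-manipulable} if there is no profile at which a voter, by changing only her own declaration, obtains an outcome that she strictly prefers.
\end{defin}

A {\bf quota} is a number $q\in\{0,\dots,n+1\}$. At a profile $P$ we say that
\[
q \text{ selects } a \ \text{ if } |D(a,P)|\ge q,
\qquad
q \text{ selects } b \ \text{ if } |D(b,P)|\ge n+1-q .
\]
No quota selects both alternatives, as there are only $n$ voters. The quota $0$ always selects $a$, and the quota $n+1$ always selects $b$. The other quotas may select nothing. The next two definitions come from \cite{BRR}.

\begin{defin}
An {\bf $n$-sequence} of length $r\ge0$ is a tuple $\bk=(k_0,\dots,k_r)$ with $k_0,\dots,k_{r-1}\in\{1,\dots,n\}$ and $k_r\in\{0,n+1\}$. The {\bf extended quota majority method} $\phi_{\bk}$ chooses, at each profile, the alternative selected by the first term of $\bk$ that selects one. We say that $\bk$ {\bf represents} $\phi$ if $\phi=\phi_{\bk}$.
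\end{defin}

\begin{prop}\label{converse}
Every $\phi_{\bk}$ is anonymous and non-manipulable.
\end{prop}

\begin{defin}
An $n$-sequence $\bk$ is {\bf proper} if its terms form one of the chains
\[
\cdots<k_3<k_1<k_0<k_2<k_4<\cdots
\qquad\text{or}\qquad
\cdots>k_3>k_1>k_0>k_2>k_4>\cdots .
\]
\end{defin}

\begin{theo}\label{main}
Every anonymous, non-manipulable scf on $n$ voters is represented by exactly one proper $n$-sequence.
\end{theo}

\begin{oss}
The sequences $(0)$ and $(n+1)$ represent the two constant scfs. If $r\ge1$, then $\phi_{\bk}$ is onto, because $k_0$ selects any alternative that all voters prefer. For $r\ge1$, moreover, properness is exactly the up and down condition of \cite[Definition 2.6]{BRR}. Hence Theorem \ref{main} is \cite[Theorem 2.7]{BRR}, with the two constants included. (The tuples of \cite{BRR} may continue after a term in $\{0,n+1\}$. Such a continuation affects neither the scf nor the length, and does not occur in a proper tuple.)
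\end{oss}

The counting and minimality results of \cite{BRR} follow by the same method.

\begin{corol}\label{count}
The anonymous, non-manipulable scfs on $n$ voters are $2^{n+1}$ in number.
\end{corol}

\begin{corol}\label{minimal}
The proper sequence representing $\phi$ is a subsequence of every $n$-sequence representing $\phi$. In particular, it is the only representation of minimum length.
\end{corol}

\section{Proofs}\label{proofs}

If $Q$ is a profile of the voters $1,\dots,n-1$, we write $(Q,b)$ for the profile obtained by letting voter $n$ declare $b$. An $(n-1)$-sequence is always applied to the society $\{1,\dots,n-1\}$.

\subsection{Removing one voter}

Let $n\ge1$, and let $\bk$ be an $n$-sequence ending in $0$. Cut $\bk$ just after its first term in $\{0,n\}$. The result is an $(n-1)$-sequence, which we call $\bk'$.

\begin{lem}\label{cut}
\begin{enumerate}
\item[\rm(i)] $\phi_{\bk}(Q,b)=\phi_{\bk'}(Q)$ for every $Q$.
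\item[\rm(ii)] The map $\bk\mapsto\bk'$ is a bijection from the proper $n$-sequences ending in $0$ to the proper $(n-1)$-sequences.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Adding a supporter of $b$ raises both $|D(b,\cdot)|$ and $n+1-q$ by one, and leaves $|D(a,\cdot)|$ unchanged. So a quota $q\le n$ acts at $(Q,b)$ exactly as it does at $Q$. Some term of $\bk'$ selects an alternative at $Q$, so the terms that were cut off are never reached.

(ii) If $\bk$ is proper, so is its initial segment $\bk'$. When $r\ge1$, the terms $k_r=0$ and $k_{r-1}$ are the two ends of the chain, so $n$ can occur only as $k_{r-1}$. Therefore $\bk$ is recovered from $\bk'$:
\begin{equation}\label{inverse}
\bk=\bk' \ \text{ if $\bk'$ ends in $0$},
\qquad
\bk=(\bk',0) \ \text{ if $\bk'$ ends in $n$}.
\end{equation}
Conversely, let $\bh$ be a proper $(n-1)$-sequence. If it ends in $0$, it is a proper $n$-sequence. If it ends in $n$, its last term is the top of its chain, so $(\bh,0)$ is a proper $n$-sequence. In either case cutting gives back $\bh$.
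\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$. For $n=0$ there is a single profile, the empty one. The two scfs are represented by $(0)$ and by $(1)$, which are the only $0$-sequences.

Let $n\ge1$, and let $\phi$ be anonymous and non-manipulable. Exchanging $a$ with $b$, and each quota $q$ with $n+1-q$, preserves all our definitions. So we may assume that the default of $\phi$ is $a$. Then every sequence representing $\phi$ ends in $0$, because the quotas $1,\dots,n$ select nothing when all voters are indifferent.

The scf $\phi'(Q)=\phi(Q,b)$ on $n-1$ voters inherits anonymity and non-manipulability. We claim that, for every $n$-sequence $\bk$ ending in $0$,
\begin{equation}\label{key}
\phi=\phi_{\bk}\quad\Longleftrightarrow\quad\phi'=\phi_{\bk'} .
\end{equation}
By Lemma \ref{cut}(i), the right side says that $\phi$ and $\phi_{\bk}$ agree whenever voter $n$ prefers $b$. Both are anonymous, so it says that they agree whenever some voter prefers $b$. It remains to see that they agree anyway at a profile $P$ where nobody prefers $b$.

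At such a profile no quota $q\le n$ selects $b$, so $\phi_{\bk}(P)=a$. As for $\phi$, start from unanimous indifference and let the members of $D(a,P)$ switch to $a$ one by one. No switch can turn the outcome from $a$ into $b$, since the voter concerned, preferring $a$, would then gain by declaring indifference. So $\phi(P)=a$ too, and (\ref{key}) is proved.

By induction, exactly one proper $(n-1)$-sequence represents $\phi'$. By (\ref{key}) and Lemma \ref{cut}(ii), exactly one proper $n$-sequence represents $\phi$.
\end{proof}

\subsection{The remaining statements}

\begin{proof}[Proof of Proposition \ref{converse}]
Anonymity is clear. Suppose that a voter prefers $a$, and that the first conclusive term $k_i$ selects $b$. If she changes her declaration, $a$ gains no supporter and $b$ loses none. So $k_i$ still selects $b$, no earlier term selects $a$, and the outcome is still $b$. The case of a voter who prefers $b$ is symmetric, and an indifferent voter cannot gain.
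\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
By Proposition \ref{converse} and Theorem \ref{main}, it suffices to count the proper $n$-sequences. There are two for $n=0$. By symmetry half of them end in $0$, so by Lemma \ref{cut}(ii) their number doubles with each new voter.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimal}]
The case $n=0$ is trivial. Let $n\ge1$, and let $\bj$ and $\bk$ represent $\phi$, with $\bk$ proper. As before, we may assume that both end in $0$. By (\ref{key}) and induction, $\bk'$ is a subsequence of $\bj'$. If $\bk=\bk'$, we are done. Otherwise, by (\ref{inverse}), $\bk=(\bk',0)$ and $\bk'$ ends in $n$. Then $\bj'$ contains $n$, so the final $0$ of $\bj$ comes after $\bj'$. Hence $\bk$ is a subsequence of $\bj$.
\end{proof}

\section{Comparison with the earlier proofs}\label{comparison}

The proof in \cite{BRR} has four stages. It first represents the rule by an auxiliary sequence of pairs, using committees and successive minimal sets of indifferent voters. It then converts the pairs into quotas, prunes the quotas until they are proper, and proves uniqueness term by term, with a test profile for each case. All four stages are replaced here by the equivalence (\ref{key}) and the bijection (\ref{inverse}).

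The closest earlier argument is that of \cite{BRR2}. There a rule becomes a colouring of the triangle of vote counts $(|D(a,P)|,|D(b,P)|)$, and non-manipulability becomes a monotonicity property. The triangle is then filled with alternating blocks of horizontal and vertical lines, whose sizes form an {\it $\{a,b\}$-list}. To reach proper quotas by that route one also needs the conversion formulas of \cite[Section 4]{BRR2}, which distinguish cases according to the default and to parity.

The observation that the default settles a whole side of the triangle is the first step of that construction, and our induction removes the same lines one at a time. Fixing one voter's declaration to obtain a smaller society is also a standard device. What is added here is Lemma \ref{cut}: the removal leaves the quotas unchanged, apart from the final $0$, and is reversible on proper sequences. This makes the triangle, the monotonicity characterization, the lists and the conversion unnecessary, and uniqueness needs no argument of its own.

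\begin{ex}
The proof is also an algorithm. If the default is $a$, take the proper sequence of $\phi(\cdot,b)$ and append $0$, unless it is already there. Symmetrically, if the default is $b$, take the proper sequence of $\phi(\cdot,a)$, add $1$ to each term, and append $n+1$, unless it is already there.

Consider the rule of \cite[Example 2.13]{BRR} for $11$ voters. It chooses $a$ exactly when $|D(a,P)|\ge5$, or $|D(a,P)|\ge2$ and $|D(b,P)|<7$. Repeatedly fixing one voter against the current default gives the second row below, from left to right. The third row is then filled in from right to left.
\[
\begin{array}{l|c|c|c|c|c|c}
\text{voters left} & 11 & 10 & 9,\dots,3 & 2 & 1 & 0\\ \hline
\text{default} & b & b & a & b & b & b\\ \hline
\text{proper sequence} & (5,2,12) & (4,1,11) & (3,0) & (3) & (2) & (1)
\end{array}
\]
The successive defaults form runs of lengths $2,7,3$. These are the block sizes of \cite{BRR2}, where this rule has the list $(0,2,7,3)$.
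\end{ex}

Other descriptions of these rules use parameters different from the proper quotas: thresholds in \cite{LP}, and antichains, in a more general model, in \cite{BRR3}. The rules also appear as anonymous monotone voting games with abstention (\cite{FZ}), and the enumeration of their subclasses is the subject of \cite{FS}. No novelty is claimed here for the representation or for the count, only for the proof.

\begin{thebibliography}{99}

\bibitem{BRR} A. Basile, S. Rao, K. P. S. Bhaskara Rao, {\it Anonymous, non-manipulable, binary social choice}, arXiv:2007.01552 (2020). Numbering and comparisons refer to this version. A journal version with broader scope appeared in Games and Economic Behavior (2022), 138--149, doi:10.1016/j.geb.2022.02.007.

\bibitem{BRR2} A. Basile, S. Rao, K. P. S. Bhaskara Rao, {\it Geometry of anonymous binary social choices that are strategy-proof}, arXiv:2008.02041 (2020).

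\bibitem{BRR3} A. Basile, K. P. S. Bhaskara Rao, S. Rao, {\it The character of non-manipulable collective choices between two alternatives}, arXiv:2208.01594 (2022).

\bibitem{FS} J. Freixas, D. Samaniego, {\it On the enumeration of resolute majority rules}, Journal of Combinatorial Optimization 51 (2026), article 31.

\bibitem{FZ} J. Freixas, W. S. Zwicker, {\it Anonymous yes-no voting with abstention and multiple levels of approval}, Games and Economic Behavior 67 (2009), 428--444.

\bibitem{G} A. Gibbard, {\it Manipulation of voting schemes: a general result}, Econometrica 41 (1973), 587--601.

\bibitem{LP} A. Lahiri, A. Pramanik, {\it On strategy-proof social choice between two alternatives}, ISER Discussion Paper 1013, Osaka University (2017).

\bibitem{M} H. Moulin, {\it The Strategy of Social Choice}, North-Holland, 1983.

\bibitem{S} M. A. Satterthwaite, {\it Strategy-proofness and Arrow's conditions: existence and correspondence theorems for voting procedures and social welfare functions}, Journal of Economic Theory 10 (1975), 187--217.

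\end{thebibliography}

\end{document}
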